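\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\SS{{\mathcal S}}
\def\U{{\mathcal U}}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title[Embedding dimension, type and weight by double counting]{The Embedding Dimension, Type and Weight of a Typical Numerical Semigroup: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kaplan and Singhal proved that almost all numerical semigroups of large genus $g$ have embedding dimension close to $g/\sqrt5$ and type close to $\frac{5-\sqrt5}{10}g$. We give a short proof that replaces their inclusion-exclusion and generating function estimates with two injections. We also recover their theorem on the weight, from the law of large numbers.
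\end{abstract}

\maketitle

\section{Introduction}

A \emph{numerical semigroup} is a subset $S$ of $\N_0=\{0,1,2,\ldots\}$ that contains $0$, is closed under addition, and omits only finitely many integers of $\N_0$, called its \emph{gaps}. We write $g(S)$ for the number of gaps (the \emph{genus}), $F(S)$ for the largest gap (the \emph{Frobenius number}), and $m(S)$ for the least positive element (the \emph{multiplicity}). See \cite{RG} for background.

Three further invariants are the subject of this paper. A \emph{minimal generator} is a positive element of $S$ that cannot be written as a sum of two positive elements of $S$, and the \emph{embedding dimension} $e(S)$ counts the minimal generators. A gap $P$ is a \emph{pseudo-Frobenius number} if $P+s\in S$ for all positive $s\in S$, and the \emph{type} $t(S)$ counts the pseudo-Frobenius numbers. The \emph{weight} $w(S)$ is the sum of the gaps minus $g(S)(g(S)+1)/2$.

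Write $\SS_g$ for the set of numerical semigroups of genus $g$ and $N(g)$ for its size. Probability and expectation for a uniformly chosen $S\in\SS_g$ are denoted by $\P_g$ and $\E_g$. We say that $X(S)\to a$ \emph{in probability} if $\lim_{g\to\infty}\P_g[|X(S)-a|<\epsilon]=1$ for every $\epsilon>0$. Put
\[
\phi=\frac{1+\sqrt5}{2},\qquad \gamma=\frac{5+\sqrt5}{10}.
\]
The statistical study of $\SS_g$ starts from the following theorem of Zhai. Other proofs have been given by Bacher \cite{Bacher} and Zhu \cite{Zhu}.

\begin{thm}\cite{Zhai}\label{thm:zhai}
As $g\to\infty$,
\begin{enumerate}
\item $N(g)/\phi^g$ converges to a positive constant, and
\item $\P_g[F(S)<3m(S)]$ converges to $1$.
\end{enumerate}
\end{thm}

From it, Kaplan and Ye obtained the typical multiplicity and Frobenius number.

\begin{thm}\cite[Proposition 16 and Theorem 4]{KY}\label{thm:KY}
In probability, $m(S)/g\to\gamma$ and $(F(S)-2m(S))/g\to0$.
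\end{thm}

We use only the upper bound on $F(S)-2m(S)$, so we set
\[
d(S)=\max\big(F(S)-2m(S),\,0\big).
\]

\subsection{The Typical Embedding Dimension, Type and Weight}

Taking Theorems \ref{thm:zhai} and \ref{thm:KY} as their starting point, Kaplan and Singhal proved the following results. Our aim is to give simpler proofs.

\begin{thm}\cite[Theorem 4]{KS}\label{thm:main}
For every $\epsilon>0$,
\begin{enumerate}
\item
\[
\lim_{g\to\infty}\P_g\left[\left|e(S)-\frac{g}{\sqrt5}\right|<\epsilon g\right]=1,\ \text{and}
\]
\item
\[
\lim_{g\to\infty}\P_g\big[\left|t(S)-(1-\gamma)g\right|<\epsilon g\big]=1.
\]
\end{enumerate}
\end{thm}

Since $e(S)\le m(S)\le g+1$ and $t(S)\le g$, the ratios $e(S)/g$ and $t(S)/g$ are bounded, so their means converge as well.

\begin{corollary}\cite[Corollary 5]{KS}
As $g\to\infty$, we have $\E_g[e(S)]/g\to1/\sqrt5$ and $\E_g[t(S)]/g\to1-\gamma$.
\end{corollary}

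\begin{thm}\cite[Theorem 6]{KS}\label{thm:weight}
In probability, $w(S)/g^2\to\frac{1}{10\phi}$. Moreover, $\E_g[w(S)]/g^2\to\frac1{10\phi}$ as $g\to\infty$.
\end{thm}

As observed in \cite{KS}, the main terms in Theorem \ref{thm:main} come from the elements and the gaps of $S$ that lie between $m(S)$ and $2m(S)$. The difficulty is to show that few minimal generators and pseudo-Frobenius numbers lie elsewhere. Kaplan and Singhal split $\SS_g$ according to $m(S)$ and $F(S)-2m(S)$, bound the contribution of each integer by inclusion-exclusion, and sum these bounds with generating functions. They then combine the classes using a refinement of Theorem \ref{thm:KY} due to Singhal.

We instead count the exceptional objects over all of $\SS_g$ at once, by turning each into a semigroup of another genus. Define
\begin{align*}
h(S)&=\#\{\text{minimal generators of $S$ larger than $F(S)$}\},\\
p(S)&=\#\{\text{pseudo-Frobenius numbers of $S$ smaller than $m(S)$}\}.
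\end{align*}

\begin{proposition}\label{prop:count}
For every $g\ge1$,
\begin{enumerate}
\item
\[
\sum_{S\in\SS_g}h(S)\le N(g+1),\ \text{and}
\]
\item
\[
\sum_{S\in\SS_g}p(S)\le N(0)+N(1)+\cdots+N(g-1).
\]
\end{enumerate}
\end{proposition}

Part (1) is classical, and is in fact an equality. It counts the edges between two levels of the semigroup tree; see \cite{BB,Zhai}. O'Dorney \cite{OD} determined the limiting distribution of $h(S)$. The closest antecedent of part (2) known to us is the tree of Moreno-Fr\'ias and Rosales \cite[Section 2]{MR}, in which one adjoins to $S$ a single pseudo-Frobenius number $P<m(S)$ with $2P\in S$. We adjoin all the multiples of $P$, which removes the condition $2P\in S$. We have not found part (2), or the application of either part to Theorem \ref{thm:main}, in the literature.

\subsection{Outline of the Paper}
Sections \ref{sec:e} and \ref{sec:t} contain the whole proof of Theorem~\ref{thm:main} from Theorems \ref{thm:zhai} and \ref{thm:KY}. Section \ref{sec:3m} supplies the limit needed for the weight, and Section~\ref{sec:w} deduces Theorem \ref{thm:weight}. The argument of Section \ref{sec:3m} also reproves the parts of Theorem~\ref{thm:KY} that we use. Thus Theorem \ref{thm:zhai} is the only statistical result about semigroups on which our proofs depend. Throughout, $g\ge1$, and we drop the argument $S$ when it is clear.

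\section{The embedding dimension of a typical semigroup}\label{sec:e}

In this section we prove Theorem \ref{thm:main}(1). We begin by counting the large generators.

\begin{proof}[Proof of Proposition \ref{prop:count}(1)]
Let $x>F(S)$ be a minimal generator of $S\in\SS_g$. Then $T=S\setminus\{x\}$ belongs to $\SS_{g+1}$. We recover $x=F(T)$ and $S=T\cup\{x\}$ from $T$, so the map $(S,x)\mapsto T$ is injective.
\end{proof}

The next lemma, like Lemma \ref{lem:t} below, is a variant of the elementary main term estimate in \cite{KS}. Both rest on two facts: $S$ has exactly $g-m+1$ gaps larger than $m$, and it has none larger than $2m+d$.

\begin{lemma}\label{lem:e}
Every $S\in\SS_g$ satisfies $0\le e-(2m-g-1)\le d+h$.
\end{lemma}
\begin{proof}
Let $r$ be the number of gaps larger than $2m$. The interval $[m,2m-1]$ contains $g-m+1-r$ gaps, and therefore $2m-g-1+r$ elements of $S$. All of these are minimal generators, which gives the lower bound. The element $2m$ is not a minimal generator, the interval $[2m+1,2m+d]$ contains $d-r$ elements of $S$, and at most $h$ minimal generators exceed $2m+d$. Adding these counts gives the upper bound.
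\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Since $2\gamma-1=1/\sqrt5$, Lemma \ref{lem:e} gives
\[
\left|e-\frac{g}{\sqrt5}\right|\le 2|m-\gamma g|+1+d+h.
\]
By Proposition \ref{prop:count}(1) and Theorem \ref{thm:zhai}(1), $\E_g[h]\le N(g+1)/N(g)=O(1)$. Markov's inequality then shows that $h/g\to0$ in probability. The same holds for $|m-\gamma g|/g$ and $d/g$ by Theorem \ref{thm:KY}.
\end{proof}

\section{The type of a typical semigroup}\label{sec:t}

The proof of Theorem \ref{thm:main}(2) has the same three steps. This time we enlarge $S$.

\begin{proof}[Proof of Proposition \ref{prop:count}(2)]
Let $P<m(S)$ be a pseudo-Frobenius number of $S\in\SS_g$, and put
\[
T=S\cup\{P,2P,3P,\ldots\}.
\]
Adding $P$ to a positive element of $S$ gives a positive element of $S$. This has two consequences. First, $s+jP\in S$ for all positive $s\in S$ and all $j\ge0$, so $T$ is a numerical semigroup. Second, once a positive multiple of $P$ lies in $S$, so do all later multiples. Hence $T\setminus S=\{P,2P,\ldots,kP\}$ for some $k\ge1$, and $g(T)=g-k<g$.

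Because $P<m(S)$, we can recover everything from $T$ and the fixed number $g$:
\[
P=m(T),\qquad k=g-g(T),\qquad S=T\setminus\{P,2P,\ldots,kP\}.
\]
So $(S,P)\mapsto T$ is an injection into $\SS_0\cup\SS_1\cup\cdots\cup\SS_{g-1}$.
\end{proof}

\begin{lemma}\label{lem:t}
Every $S\in\SS_g$ satisfies $-d\le t-(g-m+1)\le p$.
\end{lemma}
\begin{proof}
A pseudo-Frobenius number is either counted by $p$ or is one of the $g-m+1$ gaps larger than $m$. This gives the upper bound. All but at most $d$ of these gaps exceed $m+d$. Such a gap $x$ is a pseudo-Frobenius number, since $x+s>2m+d\ge F$ for every positive $s\in S$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Lemma \ref{lem:t} gives
\[
|t-(1-\gamma)g|\le|m-\gamma g|+1+d+p.
\]
By Theorem \ref{thm:zhai}(1), $N(0)+\cdots+N(g-1)=O(\phi^g)=O(N(g))$, so $\E_g[p]=O(1)$ by Proposition~\ref{prop:count}(2). We finish as before, with Markov's inequality and Theorem \ref{thm:KY}.
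\end{proof}

\section{Semigroups of depth at most three}\label{sec:3m}

We now describe the semigroups with $F<3m$, which are said to have \emph{depth} at most three. For any $S$ and $1\le i\le m-1$, let $x_i$ be the number of gaps congruent to $i$ modulo $m$. These gaps are $i,\,i+m,\ldots,i+(x_i-1)m$. The word $x_1x_2\cdots x_{m-1}$ is the \emph{Kunz word} of $S$. It determines $S$, and its letters sum to $g$. Put
\[
\sigma(S)=\sum_{i=1}^{m-1}i\,x_i.
\]
We prove the following from Theorem \ref{thm:zhai} alone.

\begin{proposition}\label{prop:lln}
In probability, $d/g\to0$, $m/g\to\gamma$, and $\sigma/g^2\to\gamma/2$.
\end{proposition}

The ingredients are known, and we include their proofs for completeness. Cutting the Kunz word after its last $3$ appears in \cite{KY,Bacher,Zhu}, following a related decomposition of Zhao \cite{Zhao}. The use of Zhai's theorem in Lemma \ref{lem:prefix} is an argument of Kaplan and Ye \cite{KY}. Bacher \cite{Bacher} points out that the final letters of a typical word are asymptotically independent, with the probabilities used below.

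The condition $F<3m$ says that all letters lie in $\{1,2,3\}$. Any word $x_1\cdots x_{m-1}$ in these letters prescribes a set of gaps as above, and we ask when the complement is closed under addition. A sum of two positive elements is at least $2m$, so closure fails exactly when a gap $2m+l$, with $x_l=3$, is such a sum. Since $m+l$ is also a gap, the summands must be $m+i$ and $m+j$ with $i,j\ge1$, $i+j=l$, and $x_i=x_j=1$. So the word is a Kunz word if and only if
\begin{equation}\label{eq:kunz}
(x_i,x_j,x_{i+j})\neq(1,1,3)\quad\text{for all } i,j\ge1 \text{ with } i+j\le m-1.
\end{equation}

This condition does not involve the letters after the last $3$. Let $\U$ be the set of words in $\{1,2,3\}$ that satisfy \eqref{eq:kunz} and are either empty or end in $3$. The Kunz words of semigroups with $F<3m$ are then exactly the concatenations $uv$, where $u\in\U$ and $v$ is any word in $\{1,2\}$. The \emph{prefix} $u$ is unique and has length $d$. Write $|u|$ for the sum of the letters of $u$, and $\SS_g(u)$ for the set of semigroups in $\SS_g$ with $F<3m$ and prefix $u$.

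Let $f_n$ be the number of words in $\{1,2\}$ with sum $n$. Then $\#\SS_g(u)=f_{g-|u|}$ for $|u|\le g$. Since $f_0=f_1=1$ and $f_n=f_{n-1}+f_{n-2}$, induction gives
\begin{equation}\label{eq:fib}
\phi^{n-1}\le f_n\le\phi^n.
\end{equation}

\begin{lemma}\label{lem:prefix}
For every $\delta>0$ there is a finite set $\U_0\subseteq\U$ such that, for all large $g$,
\[
\P_g\big[S\in\SS_g(u)\text{ for some }u\in\U_0\big]>1-\delta.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:fib},
\[
\sum_{u\in\U,\ |u|\le g}\phi^{-|u|}\le\phi^{1-g}\sum_{u\in\U,\ |u|\le g}f_{g-|u|}\le\phi^{1-g}N(g).
\]
The right side is bounded by Theorem \ref{thm:zhai}(1), so $\sum_{u\in\U}\phi^{-|u|}$ converges. Also $N(g)\ge f_g\ge\phi^{g-1}$, so $\P_g[\SS_g(u)]\le\phi^{1-|u|}$ for all $g$ and $u$. Choose a finite set $\U_0$ with $\sum_{u\in\U\setminus\U_0}\phi^{1-|u|}<\delta/2$, and apply Theorem \ref{thm:zhai}(2).
\end{proof}

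\begin{proof}[Proof of Proposition \ref{prop:lln}]
By Lemma \ref{lem:prefix}, it suffices to prove the three limits for $S$ uniform in $\SS_g(u)$, where $u$ is fixed and $g>|u|$. The first limit is then clear, because $d$ is the length of $u$.

Let $X_1X_2\cdots$ be an infinite random word that begins with $u$ and continues with independent letters, equal to $1$ with probability $\phi^{-1}$ and to $2$ with probability $\phi^{-2}$. Each of these letters has mean $1+\phi^{-2}=1/\gamma$. Put $s_\ell=X_1+\cdots+X_\ell$, and let $L$ be the least $\ell$ with $s_\ell\ge g$. The strong law of large numbers gives $s_\ell\sim\ell/\gamma$ almost surely, and hence
\[
\sum_{i=1}^{\ell}iX_i=\ell s_\ell-\sum_{i=1}^{\ell-1}s_i\sim\frac{\ell^2}{2\gamma}.
\]
Since $s_{L-1}<g\le s_L$, it follows that as $g\to\infty$,
\begin{equation}\label{eq:lln}
\frac{L}{g}\to\gamma\qquad\text{and}\qquad\frac1{g^2}\sum_{i=1}^{L}iX_i\to\frac{\gamma}{2}
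\end{equation}
almost surely, and so also in probability.

Each word $v$ in $\{1,2\}$ with sum $n=g-|u|$ occurs immediately after $u$ with the same probability $\phi^{-n}$. Thus, conditioned on the event $s_L=g$, the word $X_1\cdots X_L$ is the Kunz word of a uniform element of $\SS_g(u)$, with $m=L+1$ and $\sigma=\sum_{i\le L}iX_i$. By \eqref{eq:fib} this event has probability $f_n\phi^{-n}\ge1/\phi$. Conditioning on it multiplies probabilities by at most $\phi$, so the limits \eqref{eq:lln} still hold in probability after conditioning.
\end{proof}

\section{The weight of a typical semigroup}\label{sec:w}

It remains to express the weight in terms of the quantities in Proposition \ref{prop:lln}.

\begin{proof}[Proof of Theorem \ref{thm:weight}]
By Theorem \ref{thm:zhai}(2), we may assume for the first statement that $F<3m$. Let $b$ be the number of letters equal to $3$ in the Kunz word, so that $0\le b\le d$. The gaps congruent to $i$ modulo $m$ sum to $ix_i+m\binom{x_i}{2}$. Here $\binom{x_i}{2}$ equals $x_i-1$ if $x_i\in\{1,2\}$, and equals $x_i$ if $x_i=3$. Summing over $i$ gives
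\[
w=\sigma+m(g-m+1+b)-\frac{g(g+1)}2.
\]
By Proposition \ref{prop:lln},
\[
\frac{w}{g^2}\to\frac\gamma2+\gamma(1-\gamma)-\frac12=\frac{(1-\gamma)(2\gamma-1)}{2}=\frac1{10\phi}
\]
in probability.

Finally, let $S\in\SS_g$ be arbitrary. For $0\le x\le F$, at least one of $x$ and $F-x$ is a gap, so $F<2g$ and $0\le w/g^2\le2$. Convergence of the mean now follows from convergence in probability.
\end{proof}

\end{document}
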